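# Neutrino oscillations in deformed relativity: the exact phase and the absence of non-universal corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we determine how a deformation of Lorentz symmetry, as opposed to its violation, affects neutrino oscillations in vacuum. Species-dependent deformations have been claimed to add terms proportional to $E^2L/M_P$ or to $EL$ to the oscillation phase. We show that these terms are absent whenever the full process, from source to detector, conserves a total momentum and is covariant. The proof holds to all orders and for arbitrary composition laws. All mass eigenstates lie on level sets of one Casimir, fixed by the charged particles, and the phase is $\Delta\mu^2L/2\mathcal E$, with constant $\Delta\mu^2$ and a flavor-blind $\mathcal E$. We bound the difference between $\mathcal E$ and the energy, and compute it in closed form for $\kappa$-Poincaré symmetries with mixing coproducts. At first order it measures the torsion of momentum space. Finally, we show that the non-commutativity of $\kappa$-Minkowski spacetime only averages the oscillation probability over the baseline.

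## 1. Introduction

Lorentz invariance forces the vacuum oscillation phase of neutrinos to depend on the baseline $L$ and the energy $E$ only through $L/E$. This phase accumulates over macroscopic distances, which makes it a natural place to look for quantum gravity effects.

Two kinds of departure from Lorentz invariance are usually considered. The symmetry can be broken, as in the Standard Model Extension (SME) [2,3]. It can also be deformed, so that observers remain equivalent while momenta transform and compose non-linearly. This is the aim of Doubly Special Relativity (DSR) [4] and of Homogeneously Modified Special Relativity (HMSR) [5]. In the broken case, flavor-dependent dispersion relations give phases that grow with energy, and these are tightly constrained [6].

The deformed case is less settled. Species-dependent deformations were introduced in [7,8] and analyzed at first order in [9]. They were built to all orders through mixing coproducts in [10], which left open how to distinguish them observationally from species-dependent violations. Torri and Miramonti [1] (see also [11]) applied them to neutrinos and obtained the same phases as in the broken case.

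More recent works treat a universal $\kappa$-deformation at first order [12,13]. The closest to ours is that of Arzano et al. [13], who find an energy-independent phase shift from an effective evolution of the density matrix in $1+1$ dimensions.

These oscillation calculations follow the propagating neutrino alone. A one-particle dispersion relation, however, does not tell whether the symmetry is broken or deformed. The difference lies in the composition of momenta [14,15].

In this work we include the production and detection vertices, following the method of Grimus and Stockinger [16]. We obtain the phase to all orders for a general species-dependent deformation. The non-universal terms of [1] cancel, which supplies an observable difference of the kind sought in [10].

We first recall the phases proposed so far. We then state our hypotheses, derive their kinematical consequences and compute the amplitude. Next we evaluate the result in the DSR, HMSR and SME frameworks and apply it to atmospheric neutrinos. The last topic is decoherence.

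## 2. Oscillations and modified dispersion relations

In the standard theory the transition probability is

$$P^{0}_{\alpha\beta}(\tau)=\Big|\sum_jU_{\beta j}U^*_{\alpha j}\,e^{-im_j^2\tau}\Big|^2,\qquad \tau=\frac{L}{2E},\tag{1}$$

where $U$ is the mixing matrix. The phase differences proposed in [1] for DSR and HMSR are, respectively,

$$\Delta\phi_{jk}=\Big(\frac{\Delta m^2_{jk}}{2E}-\frac{\delta_{jk}}{M_P}E^2\Big)L,\qquad \Delta\phi_{jk}=\Big(\frac{\Delta m^2_{jk}}{2E}-\epsilon_{jk}E\Big)L.\tag{2}$$

They follow from solving each dispersion relation at a common $E$ and assigning to each eigenstate its own momentum times $L$.

This procedure assumes that the interfering eigenstates share the value of their own energy variables. It also assumes that their own momenta are conjugate to the baseline. Both assumptions concern the vertices, and must be checked when the conservation laws are deformed.

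## 3. Deformed kinematics

### 3.1 Production and detection

We call *external* all particles other than the exchanged neutrino. Let $X$ and $Y$ be the manifolds of external momenta at the production and detection vertices. Each may be a disjoint union over several reactions, and the legs need not be on shell.

Each mass eigenstate $\nu_j$ has its own momentum space $\mathcal P_j$, a connected four-dimensional region around its positive-energy shell. It also has its own Casimir $C_j$, with $dC_j\neq0$ and connected level sets. The shell is $C_j=m_j^2$.

The conservation laws at the two vertices give the neutrino momentum in terms of the external ones:

$$q_j^S:X\to\mathcal P_j,\qquad q_j^D:Y\to\mathcal P_j .$$

We take these maps to be smooth surjective submersions. Thus the external momenta can vary the neutrino momentum in all four directions, and we keep only momenta that can be both emitted and absorbed. We do not assume associativity, commutativity, isotropy or analyticity, and all the laws may depend on $j$.

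We make two physical hypotheses.

**(H1) Momentum conservation.** The set
$$\Gamma=\{(\xi,\zeta)\in X\times Y:\ q_j^S(\xi)=q_j^D(\zeta)\}$$
is the same for every $j$. We write $q_j$ for the common value of $q_j^S$ and $q_j^D$ on $\Gamma$.

**(H2) Relativity.** The Lorentz generators act on $\Gamma$ by six vector fields $V_A$ that do not depend on $j$. At every point of $\Gamma$,

$$dq_j\big(\mathrm{span}\,\{V_A\}\big)=\ker dC_j .\tag{3}$$

Hypothesis (H1) says that the complete process obeys one four-momentum conservation law, whichever eigenstate is exchanged. It expresses translation invariance.

Equation (3) says that Lorentz transformations preserve $C_j$ and can move the neutrino in all three directions along a level set. It allows for backreaction [17], in which the rapidity acting on one particle depends on the momenta of the others.

The $V_A$ must be independent of $j$ because the exchanged eigenstate is not observed. Otherwise two amplitudes could have the same external momenta, and so interfere, for one observer but not for another.

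### 3.2 Non-universal scenario

Take $\nu_1$ as reference, and put $\mathcal P=\mathcal P_1$, $C=C_1$, $q=q_1$.

Suppose that $q_j^S(\xi)=q_j^S(\xi')$, and choose $\zeta$ such that $q_j^D(\zeta)$ has this same value. Both $(\xi,\zeta)$ and $(\xi',\zeta)$ lie in $\Gamma$. By (H1),

$$q_1^S(\xi)=q_1^D(\zeta)=q_1^S(\xi').$$

Hence $q_1^S=\chi_j\circ q_j^S$ for some map $\chi_j:\mathcal P_j\to\mathcal P$. This map is smooth because $q_j^S$ is a surjective submersion. Exchanging the roles of $1$ and $j$ gives a smooth inverse. Every $\zeta$ has a partner $\xi$ in $\Gamma$, so we also have $q_1^D=\chi_j\circ q_j^D$.

We now use (H2). Every point of $\mathcal P_j$ is reached from $\Gamma$, and there

$$d\chi_j(\ker dC_j)=d\chi_j\,dq_j(\mathrm{span}\,\{V_A\})=dq(\mathrm{span}\,\{V_A\})=\ker dC .$$

Therefore $C\circ\chi_j$ is constant on the connected level sets of $C_j$, that is, $C\circ\chi_j=f_j\circ C_j$. The function $f_j$ is smooth and $f_j'\neq0$, since neither Casimir has critical points. We fix the sign of $C_j$ so that $f_j'>0$. We have proved the following.

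**Result 1.** *Under (H1) and (H2), one momentum variable $q=\chi_j(q_j)$ describes all mass eigenstates at both vertices. In this variable the shell of $\nu_j$ is*

$$C(q)=\mu_j^2,\qquad \mu_j^2=f_j(m_j^2),\tag{4}$$

*where $\mu_j^2$ is a constant, independent of the energy and of the reaction.*

The space $\mathcal P$ and the level sets of $C$ depend only on the external particles. Indeed, $\mathcal P$ is the quotient of $X$ by the relation of having the same partners in $\Gamma$, and the level sets are tangent to $dq(\mathrm{span}\,\{V_A\})$.

Any species compatible with the same $\Gamma$ and $V_A$, even a fictitious one, can therefore serve as reference. In particular, if the external particles obey special relativity, then $C=q_0^2-\mathbf q^2$, however the neutrinos are deformed.

Conversely, any diffeomorphisms $\chi_j$ define vertices that satisfy (H1) and (H2), with $C_j=C\circ\chi_j$. Different dispersion relations can thus coexist, as argued in [1,10], but they amount to different labellings of $\mathcal P$.

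The argument has two simple extensions.

- The deformation need not be diagonal in the mass basis. Let $S\subset\mathcal P$ be a connected smooth branch of a matrix-valued dispersion relation, with $q^{-1}(S)$ invariant under the $V_A$. Its tangent spaces contain $\ker dC$, so $C$ is constant on $S$.
- For a two-body decay such as $\pi\to\mu\nu$, relativity at the source is enough. The on-shell external momenta form a six-dimensional $X$. Suppose that $j$-independent generators act on $X$ with five-dimensional orbits, as in special relativity, and preserve each $C_j\circ q_j^S$. These functions then have the same kernel. Each connected piece of the shell of $\nu_j$ lies at a fixed value of $C_1\circ q_1^S$, whatever the pion energy.

## 4. Oscillation phase

### 4.1 Construction of the amplitude

No complete interacting field theory is available for a general DSR model, so we state explicitly what we assume about the amplitude.

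**(H3) Amplitude.** Each $\nu_j$ contributes smooth vertex factors times the propagator $(C_j-m_j^2+i0)^{-1}$. As in [16], the target particle in the detector is in a stationary state, of energy $M$. Displacing it by $\mathbf x$ multiplies its momentum wave function by $e^{-i\mathbf p\cdot\mathbf x}$.

The baseline is thus defined by moving the detector.

Fix the final state in the detector, so that $q_j^D$ is a function of the target momentum $\mathbf p$ alone. Collect the wave packets of source and target, the spin factors and the couplings in smooth, compactly supported functions $\Phi^j_{\beta\alpha}(\mathbf p)$.

By Result 1, $C_j-m_j^2$ is a smooth positive multiple of $C-\mu_j^2$. Absorbing this multiple in $\Phi^j_{\beta\alpha}$, we obtain

$$A_{\beta\alpha}(\mathbf x)=\sum_j\int d^3p\;\frac{\Phi^j_{\beta\alpha}(\mathbf p)\,e^{-i\mathbf p\cdot\mathbf x}}{c(\mathbf p)-\mu_j^2+i0},\qquad c=C\circ q_1^D.\tag{5}$$

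The same function $c$ appears in every term. In special relativity it is

$$c_0(\mathbf p)=E^2-|\mathbf F-\mathbf p|^2,\qquad E=F_0-M,\tag{6}$$

where $F$ is the total final momentum in the detector.

### 4.2 Long-baseline limit

Write $\mathbf x=L\mathbf n$ and $\mathbf p=z\mathbf n+\mathbf v$, with $\mathbf v\perp\mathbf n$. Let $I$ be a compact interval containing $0$ and all the $\mu_j^2$.

We take the $\Phi^j_{\beta\alpha}$ to be supported in a bounded cylinder $\Omega$, the product of an interval in $z$ and a disc $D$ in $\mathbf v$. We require, for every $s\in I$:

- $\partial_zc>0$ on $\Omega$, and the surface $c=s$ is a graph $z=w(s,\mathbf v)$ over $D$;
- $w(s,\cdot)$ has a positive definite Hessian and a minimum $\mathbf v_s\in D$.

For (6) one has $w=F_z-(E^2-s-|\mathbf F_\perp-\mathbf v|^2)^{1/2}$. The conditions then hold when the neutrino travels along $\mathbf n$ and the momentum spread of the target is small compared with $E$. They are stable under changes of $c$ that are small together with their first two derivatives.

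Consider one term of (5), with $s$ in place of $\mu_j^2$. We can write $c-s=(z-w)\,r$, where $r$ is smooth and positive, and $r=\partial_zc$ on the graph.

For a smooth compactly supported $h$, let $\hat h(t)=\int h(u)e^{-itu}du$. Using $(u+i0)^{-1}=-i\int_0^\infty e^{iut}dt$, we find

$$\int du\,\frac{h(u)\,e^{-iLu}}{u+i0}=-i\int_{-\infty}^{L}\hat h(t)\,dt=-2\pi i\,h(0)+O(L^{-N})$$

for every $N$. We apply this with $u=z-w$ and $h=\Phi/r$. The error is uniform in $s$ and $\mathbf v$, and the term becomes

$$-2\pi i\int d^2v\;\frac{\Phi}{\partial_zc}\bigg|_{z=w}e^{-iLw(s,\mathbf v)}+O(L^{-N}).$$

The phase has the single non-degenerate critical point $\mathbf v_s$. Call $\mathbf p_s$ the corresponding point of the graph. There $\nabla c$ is parallel to $\mathbf n$, so $\partial_zc=|\nabla c|$. The stationary phase formula [18, Theorem 7.7.5] gives, uniformly for $s\in I$,

$$\frac{\mathcal N(s)}{L}\,e^{-iLw(s,\mathbf v_s)}+O(L^{-2}),\qquad \mathcal N(s)=-\frac{4\pi^2\,\Phi(\mathbf p_s)}{|\nabla c(\mathbf p_s)|\sqrt{\det\partial^2_{\mathbf v}w}}.\tag{7}$$

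For $c=c_0$ the prefactor is $-2\pi^2\Phi/L$, in agreement with [16].

Since $\mathbf v_s$ is a critical point, differentiating $c(w,\mathbf v)=s$ gives

$$\frac{d}{ds}\,w(s,\mathbf v_s)=\frac1{|\nabla c(\mathbf p_s)|}.$$

Integrating this relation, we reach our main formula.

**Result 2.** *Under (H1)–(H3) and the conditions on $\Omega$,*
$$A_{\beta\alpha}=\frac1L\sum_jR^j_{\beta\alpha}\,e^{-i\phi_j}+O(L^{-2}),$$
*where the $R^j_{\beta\alpha}$ do not depend on $L$. To all orders in the deformation,*

$$\Delta\phi_{jk}=L\int_{\mu_k^2}^{\mu_j^2}\frac{ds}{2\mathcal E(s)},\qquad 2\mathcal E(s)=|\nabla c(\mathbf p_s)| .\tag{8}$$

*The deformations of the individual neutrinos enter the phase only through the constants $\mu_j^2$.*

In particular, $\Delta\phi_{jk}$ vanishes at all energies if it vanishes at one. Neither expression in (2) has this property.

With the usual vertex structure, $\Phi^j_{\beta\alpha}=U_{\beta j}U^*_{\alpha j}\Phi$, one has $R^j_{\beta\alpha}=U_{\beta j}U^*_{\alpha j}\mathcal N(\mu_j^2)$. As in the standard theory, we may neglect the variation of $\mathcal N$ and $\mathcal E$ over the tiny interval $I$. The probability is then (1), with

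$$m_j^2\to\mu_j^2,\qquad \tau=\frac{L}{2\mathcal E},\qquad \mathcal E\equiv\mathcal E(0).\tag{9}$$

Other vertex structures change the residues $R^j_{\beta\alpha}$, but not the phases.

### 4.3 Size of the corrections

Replacing $C$ by an increasing function of itself leaves (8) unchanged, so we may normalize $c$ to be close to $c_0$. Suppose that on $\Omega$

$$|c-c_0|\le\eta E^2,\qquad |\nabla c-\nabla c_0|\le2\eta E .\tag{10}$$

The number $\eta$ measures the deformation of the external particles only. Put $\bar\mu^2=\max_{s\in I}|s|$.

At $\mathbf p_s$ we have $|c_0|\le\bar\mu^2+\eta E^2$ and $|\mathbf F-\mathbf p_s|=E\sqrt{1-c_0/E^2}$. Since $|\sqrt{1-t}-1|\le|t|$ for $t\le1$,

$$\big|\,|\mathbf F-\mathbf p_s|-E\,\big|\le\eta E+\bar\mu^2/E .$$

The second inequality in (10) gives $\big|\mathcal E(s)-|\mathbf F-\mathbf p_s|\big|\le\eta E$. Inserting both estimates in (8) yields the following bound.

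**Result 3.** *If $\varepsilon=2\eta+\bar\mu^2/E^2<1$, then*

$$\Big|\Delta\phi_{jk}-\frac{\Delta\mu^2_{jk}L}{2E}\Big|\le\frac{\varepsilon}{1-\varepsilon}\,\frac{|\Delta\mu_{jk}^2|\,L}{2E}.\tag{11}$$

We call a deformation Planck suppressed if $\eta=O(E/M_P)$ for $E\gtrsim M$, as in the models below. The deformation then changes the phase by at most $O(\Delta\mu^2L/M_P)$. Relative to the correction $E^2L/M_P$ in (2), this is smaller by a factor $\Delta\mu^2/E^2$.

## 5. DSR models

### 5.1 Mixing coproducts

In the bicrossproduct basis of $\kappa$-Poincaré [19],

$$q\oplus p=\big(q_0+p_0,\ \mathbf q+e^{-\ell q_0}\mathbf p\big),\qquad C_\ell(q)=\frac4{\ell^2}\sinh^2\frac{\ell q_0}2-e^{\ell q_0}\mathbf q^2 .\tag{12}$$

In the model of [1,10], each species $a$ has its own parameter $\ell_a>0$. The algebras are identified by isomorphisms that preserve $\ell_ap_a$. The mixing coproduct therefore applies (12) to the rescaled momenta $(\ell_a/\ell)\,p_a$. We choose $\ell$ to be the parameter of the target.

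The sum rules printed in [1,10] contain the inverse ratios $\ell/\ell_a$. These do not follow from the isomorphisms stated there, and they are not covariant. To see this, impose $p_1\oplus p_2=0$ with the inverse ratios and take $p_1$ massless, with energy $E_1$. One finds $|\mathbf p_2|/|E_2|=1+\ell_1E_1/2+\dots$, whereas the massless shell of species 2 requires $1+\ell_2^2E_1/2\ell_1+\dots$. The two agree only for $\ell_1=\ell_2$. We use the covariant rule.

In rescaled variables, take $p_\pi=p_\mu\oplus q$ at the source and $q\oplus p=F$ at the detector. By associativity, $\Gamma$ is the set $p_\pi\oplus p=p_\mu\oplus F$, so (H1) holds.

The backreaction of $p_\mu$ rescales a boost by a positive factor and adds a rotation. This is an invertible recombination of the generators, independent of $j$, so (H2) holds. The mirror ordering, with $p\oplus q=F$, works in the same way.

Here $\chi_j(q_j)=(\ell_j/\ell)q_j$. From (12),

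$$C_\ell(q)=\Big(\frac{\ell_j}{\ell}\Big)^2C_{\ell_j}(q_j),\qquad \mu_j=\frac{\ell_j}{\ell}\,m_j .$$

This shows how the effect in (2) cancels. At first order, $|\mathbf q_j|\simeq E_j-\ell_jE_j^2/2-m_j^2/2E_j$. The vertices, however, fix $E=(\ell_j/\ell)E_j$ and transfer the momentum

$$|\mathbf q|=\frac{\ell_j}{\ell}|\mathbf q_j|\simeq E-\frac{\ell E^2}{2}-\frac{\mu_j^2}{2E}.$$

The term quadratic in $E$ is the same for every $j$.

We now compute the exact phase. In both orderings $q_0=F_0-M=E$. Put $\mathcal S=(2/\ell)\sinh(\ell E/2)$. Solving for $\mathbf q$ gives

$$c=\mathcal S^2-e^{-\ell E}\,|e^{\ell E}\mathbf F-\mathbf p|^2\quad(q\oplus p=F),$$
$$c=\mathcal S^2-e^{\ell E+2\ell M}\,|\mathbf F-\mathbf p|^2\quad(p\oplus q=F).$$

The level sets are spheres of radius $\lambda\sqrt{\mathcal S^2-s}$, with $\lambda=e^{\ell E/2}$ and $\lambda=e^{-\ell E/2-\ell M}$ respectively. Equation (8) then gives, exactly in all the $\ell_a$ and all the masses,

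$$\Delta\phi_{jk}=\lambda L\Big(\sqrt{\mathcal S^2-\mu_k^2}-\sqrt{\mathcal S^2-\mu_j^2}\Big).\tag{13}$$

For ultra-relativistic neutrinos this is $\Delta\mu^2_{jk}L/2\mathcal E$, with

$$\mathcal E=\frac{1-e^{-\ell E}}{\ell}\quad(q\oplus p=F),\qquad \mathcal E=e^{\ell M}\,\frac{e^{\ell E}-1}{\ell}\quad(p\oplus q=F).\tag{14}$$

To compare with [13], we use the classical-basis energy, which on the massless shell is $E_{\rm cl}=(e^{\ell E}-1)/\ell$. The two orderings multiply $\Delta\mu^2L/2E_{\rm cl}$ by exactly $1+\ell E_{\rm cl}$ and $e^{-\ell M}$. Up to the constant $\ell M$, the first-order factor $1+\ell E_{\rm cl}/2$ of [13] is the mean of the two. This is consistent with its origin in a symmetric combination of left and right actions.

### 5.2 General isotropic deformation

Let the external particles obey the general isotropic first-order kinematics

$$(q\oplus p)_0=q_0+p_0+\ell\,(b_1q_0p_0+b_2\,\mathbf q\cdot\mathbf p),$$
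$$\mathbf q\oplus\mathbf p=\mathbf q+\mathbf p+\ell\,(g_1q_0\mathbf p+g_2p_0\mathbf q+g_3\,\mathbf q\times\mathbf p),$$
$$C=q_0^2-\mathbf q^2+\ell q_0(a_1q_0^2+a_2\mathbf q^2).$$

The relativity principle requires $a_1=-b_1$ and $a_2=g_1+g_2-b_2$ [20]. By Result 1 we may use this kinematics as reference, whatever the deformation of each neutrino.

Define

$$Q_0=q_0-\tfrac\ell2(b_1q_0^2+b_2\mathbf q^2),\qquad \mathbf Q=\big(1-\tfrac\ell2(g_1+g_2)q_0\big)\mathbf q,$$

and define $P$ from $p$ in the same way. To first order, $C=Q_0^2-\mathbf Q^2$. With $t=(g_1-g_2)/2$, the quantities fixed by the final state are

$$Q_0+P_0,\qquad \mathbf Q+\mathbf P+\ell t\,(Q_0\mathbf P-P_0\mathbf Q)+\ell g_3\,\mathbf Q\times\mathbf P .$$

We vary $\mathbf p$ around zero at fixed $p_0=M$. This gives $\delta Q_0=0$ and

$$\delta\mathbf P=\big(1-\tfrac\ell2(g_1+g_2)M\big)\delta\mathbf p,\qquad \delta\mathbf Q=-\big(1+\ell t(Q_0+M)\big)\delta\mathbf P-\ell g_3\,\mathbf Q\times\delta\mathbf P .$$

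Hence $\delta c=-2\mathbf Q\cdot\delta\mathbf Q=2(1+\ell tQ_0-\ell g_2M)\,\mathbf Q\cdot\delta\mathbf p$.

Let $E=Q_0$ be the additively conserved energy. Up to relative corrections of order $\ell|\mathbf p|$, $\bar\mu^2/E^2$ and $\ell^2$, equation (8) becomes

$$\Delta\phi_{jk}=(1+\ell g_2M)\,\frac{\Delta\mu^2_{jk}L}{2E}-\frac\ell4\,(g_1-g_2)\,\Delta\mu^2_{jk}L .\tag{15}$$

For a given target, the first factor only rescales $\Delta\mu^2_{jk}$. The departure from the $L/E$ law is governed by $\ell(g_1-g_2)$. This is the antisymmetric energy–momentum part of the composition law, that is, a component of the torsion of momentum space.

A commutative law therefore gives no first-order departure, even if the dispersion relation is modified. The choices $(g_1,g_2)=(-1,0)$ and $(0,-1)$ reproduce the expansion of (14). They also show that the order of the bound (11) is attained.

## 6. HMSR and Standard Model Extension

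In HMSR each momentum is projected on a common Minkowski space by a vierbein, $\tilde p=e(p)p$. The shell is $\tilde p^2=m^2$, and the invariant of a pair is the square of the sum of the projected momenta [1,5].

If this sum is the conserved momentum, the kinematics in the variables $\tilde p$ is that of special relativity. Then $c=c_0$, and the parameters $\epsilon_{jk}$ drop out of the phase. The same holds for any law that adds non-linear functions of the individual momenta, of the type studied in [14].

If the unprojected momenta are conserved instead, the second phase in (2) does occur. The model is then of the Coleman–Glashow type [2], and by Result 1 it cannot satisfy (H2).

The SME likewise satisfies (H1) but not (H2), and it produces both phases in (2) [3]. Hypothesis (H2) therefore cannot be dropped.

## 7. Atmospheric neutrinos

Consider propagation in vacuum over one Earth diameter, $L=6.5\times10^{13}\ \mathrm{eV}^{-1}$. Take $\Delta\mu^2=2.5\times10^{-3}\ \mathrm{eV}^2$ and $1/\ell=M_P=1.2\times10^{28}$ eV.

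At $E=10$ TeV and with $\delta_{jk}=1$, the first formula in (2) predicts an additional phase of about $5\times10^{11}$. The departure from the $L/E$ law given by (14) is

$$\frac{\ell\,\Delta\mu^2L}{4}\simeq3\times10^{-18}$$

in absolute value, at every energy well below $M_P$.

We can also bound the total flavor conversion. Put $u_j=|U_{\alpha j}|^2$. The survival probability satisfies

$$1-P_{\alpha\alpha}=\sum_{j,k}u_ju_k(1-\cos\Delta\phi_{jk})\le\frac12\sum_{j,k}u_ju_k\,\Delta\phi_{jk}^2 .$$

The right-hand side is the variance of the $\phi_j$, which is at most a quarter of their squared range. By (11),

$$1-P_{\alpha\alpha}\le\Big(\frac{\Delta\mu^2_{\max}L}{4E(1-\varepsilon)}\Big)^2 .\tag{16}$$

At 10 TeV this is about $1.6\times10^{-5}$.

A larger conversion in vacuum would exclude every Planck-suppressed model satisfying (H1)–(H3) with the usual three-flavor vertices. Conversely, the null searches for energy-growing phases [6] constrain broken Lorentz symmetry. They place no limit on the differences $\ell_j-\ell_k$.

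## 8. Quantum decoherence

In $\kappa$-Minkowski spacetime the separation between source and detector is itself non-commutative:

$$[\hat t,\hat x^a]=-i\ell\hat x^a,\qquad[\hat x^a,\hat x^b]=0 .$$

The factor $e^{-i\mathbf p\cdot\mathbf x}$ in (H3) is replaced by the plane wave $e^{iM\hat t}e^{-i\mathbf p\cdot\hat{\mathbf x}}$, acting on a state $\psi$ of the separation.

The first factor is unitary and independent of $\mathbf p$, and the $\hat x^a$ commute. The detection rate is therefore proportional to

$$\|A_{\beta\alpha}(\hat{\mathbf x})\psi\|^2=\int d\omega(\mathbf x)\,|A_{\beta\alpha}(\mathbf x)|^2,$$

where $\omega$ is the distribution of $\hat{\mathbf x}$ in $\psi$.

Let $\omega$ be supported at large distances, in directions where the conditions of Section 4.2 hold uniformly. With the approximations leading to (9),

$$P_{\alpha\beta}=\int d\nu(\tau)\,P^0_{\alpha\beta}(\tau).\tag{17}$$

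Here $P^0$ is evaluated with the masses $\mu_j$. The measure $\nu$ is the distribution of $\tau=|\mathbf x|/2\mathcal E$ under the normalized weight $|\mathcal N|^2|\mathbf x|^{-2}d\omega$.

In the models of Section 5.1, $\mathcal E$ does not depend on the direction. If $\sigma_L^2$ is the variance of the distance under this weight, the inequality $\cos y\ge1-y^2/2$ bounds the damping factor:

$$e^{-D_{jk}}=\Big|\int d\nu\;e^{-i\Delta\mu^2_{jk}\tau}\Big|\ \ge\ 1-\frac{(\Delta\mu^2_{jk})^2\sigma_L^2}{8\mathcal E^2}.\tag{18}$$

At fixed $\sigma_L$, the allowed damping falls as $\mathcal E^{-2}$.

Gaussian averaging is known to mimic decoherence [21]. A narrow Gaussian with $\sigma_L^2=\ell L$ gives $D_{jk}=\ell L(\Delta\mu_{jk}^2)^2/8\mathcal E^2$. This is the damping proposed for deformed symmetries in [22,23] and quoted in [1].

The algebra does not single out this value. It is represented on $L^2(\mathbb R^3)$ with $\hat{\mathbf x}$ acting by multiplication and $\hat t=-i\ell(\mathbf x\cdot\nabla+3/2)$. Every probability density can then occur as $\omega$, so $D_{jk}$ has no positive lower bound for a stationary target.

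## 9. Conclusion

We have derived the vacuum oscillation phase in deformed relativity from the complete production and detection process. Momentum conservation and covariance force all mass eigenstates onto level sets of one Casimir. The non-universal $E^2L$ and $EL$ terms proposed for DSR and HMSR are therefore absent, to all orders.

What remains is the flavor-blind formula (8). We bounded its deviation from the standard phase, evaluated it exactly for $\kappa$-Poincaré mixing coproducts, and related it at first order to the torsion of momentum space. In $\kappa$-Minkowski spacetime, non-commutativity adds only an average over the baseline.

Our results concern flat spacetime in vacuum and rest on the form (H3) of the amplitude. We have not treated matter effects or decoherence caused by an environment. Nor have we treated laws in which the total momentum, or the boost of a charged particle, depends on the unobserved eigenstate, since these violate (H1) or (H2).

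Within this scope, oscillations distinguish the two possible fates of Lorentz symmetry. A phase that grows with energy can arise from a violation of the symmetry, but not from a Planck-suppressed deformation.
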